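# Lagrangian cobordisms up to stabilization are smooth cobordisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etnyre and Leverson proved that ribbon cobordisms in $[0,1]\times S^3$ can be made Lagrangian once their ends are stabilized. We remove the ribbon hypothesis, allow any strong symplectic 4-dimensional cobordism as the ambient space, and prove uniqueness. Among surfaces whose components all meet both ends, symplectic area is the only obstruction to being isotopic to a Lagrangian. Two smoothly isotopic Lagrangian cobordisms of this kind become Lagrangian isotopic after stabilization. For such surfaces this proves a conjecture of Etnyre and Leverson, and it shows that exact Lagrangian ribbon cobordisms are stably decomposable.

## 1. Introduction

### Setting

Let $(X,\omega)$ be a compact symplectic 4-manifold with concave boundary $Y_-$ and convex boundary $Y_+$, with fixed Liouville fields near the boundary. For small $\delta>0$ its completion $\widehat X$ has ends
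$$E^\delta=(-\infty,\delta]\times Y_-\ \sqcup\ [-\delta,\infty)\times Y_+ ,$$
on which $\omega=d\lambda_\infty$ with $\lambda_\infty=e^t\alpha_\pm$. We call $X$ *exact* if $\lambda_\infty$ has been extended to a global primitive $\lambda$ of $\omega$.

A *cobordism* is a properly embedded surface $\Sigma\subset\widehat X$ that is a cylinder over links in some $E^\delta$. Equivalently, it is a compact surface in $X$ tangent to the Liouville field near $\partial X$. It need not be connected or orientable. Isotopies are through cobordisms, and the ends may move.

A Lagrangian cobordism $L$ has Legendrian ends. It is *exact* if $\lambda|_L$ has a primitive that is constant on the whole negative end and constant on the whole positive end. A *stabilization* of $L$ is the result of finitely many applications of the operation of [EL, Definition 2.2], which inserts a zigzag along an arc joining the two ends (see §2).

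We call $\Sigma$

* *spanning* if each component meets both ends;
* *balanced* if $\int_{\Sigma'}\omega=\int_{\partial\Sigma'}\lambda_\infty$ for each orientable component $\Sigma'$ of $\Sigma\cap X$.

By Stokes' theorem, being balanced is an isotopy invariant. It holds for every Lagrangian cobordism, and for every cobordism when $X$ is exact.

### Previous results

Etnyre and Leverson [EL, Theorem 1.2] proved that a spanning ribbon cobordism in the symplectization of the standard $S^3$ is isotopic to a decomposable Lagrangian cobordism between stabilizations of any given Legendrian representatives of its ends. They left three problems open.

1. Does realization hold in general symplectic cobordisms? (Remark 1.7)
2. Do ribbon isotopic decomposable cobordisms become Lagrangian isotopic after stabilization? (Conjecture 1.6)
3. Does every Lagrangian ribbon cobordism become decomposable after stabilization? (Question 1.8)

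Dimitroglou Rizell [DR, Theorem 1.1] proved that a totally real *concordance* in a *symplectization*, after its positive end is lengthened, is $C^0$-approximated by a Lagrangian concordance with stabilized ends. Later work produced non-regular concordances [DRG], non-decomposable examples of every positive genus [GK], non-decomposable endoconcordances [Go], and an explicit non-decomposable concordance using five stabilizations [Gu]. Casals [Ca] showed that a smoothly ribbon Lagrangian concordance need not be decomposable.

To my knowledge, [EL] and [DR] are the most general realization theorems so far, and no stable uniqueness theorem was known, even for concordances.

### New results

**Theorem A (existence).** *A spanning cobordism $\Sigma$ in $X$ is isotopic to a Lagrangian cobordism $L$ if and only if it is balanced. The isotopy can be taken $C^0$-small. If $X$ is exact, $L$ can be taken exact. If the ends of $\Sigma$ are Legendrian links $\Lambda_\pm$, the ends of $L$ can also be taken to be stabilizations of $\Lambda_\pm$.*

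A preliminary isotopy makes the ends of $\Sigma$ any chosen Legendrian representatives. No lengthening of $X$ is needed.

**Theorem B (uniqueness).** *If two spanning Lagrangian cobordisms $L_0,L_1$ in $X$ are smoothly isotopic, then some stabilization of $L_0$ is isotopic through Lagrangian cobordisms to some stabilization of $L_1$. If $X$, $L_0$ and $L_1$ are exact, the isotopy can be taken through exact Lagrangian cobordisms.*

Thus spanning Lagrangian cobordisms, modulo Lagrangian isotopy and stabilization, correspond bijectively to smooth isotopy classes of balanced spanning cobordisms. This is a four-dimensional analogue of the Fuchs–Tabachnikov theorem [FT]. It settles problems 1 and 2 for spanning cobordisms, with no ribbon or decomposability hypothesis. The next two corollaries concern the standard $S^3$.

**Corollary C.** *Let $\Sigma\subset[0,1]\times S^3$ be any connected oriented smooth cobordism between Legendrian knots $\Lambda_\pm$ with*
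$$\operatorname{tb}(\Lambda_+)-\operatorname{tb}(\Lambda_-)=-\chi(\Sigma),\qquad \operatorname{rot}(\Lambda_+)=\operatorname{rot}(\Lambda_-).\tag{1}$$
*For all sufficiently large $a$ and $b$, $\Sigma$ is isotopic to an exact Lagrangian cobordism from $S_+^aS_-^b\Lambda_-$ to $S_+^aS_-^b\Lambda_+$.*

The equalities (1) hold for every oriented Lagrangian cobordism [Ch], so they are necessary.

**Corollary D (problem 3).** *A spanning exact Lagrangian cobordism in $\mathbb R\times S^3$ has a stabilization that is exact Lagrangian isotopic to a decomposable cobordism if and only if it is smoothly isotopic to a ribbon cobordism.*

The spanning hypothesis, which the proof in [EL] also uses, cannot be dropped from Theorem A. A Lagrangian disc missing the negative end has boundary with $\operatorname{tb}=-1$. This is impossible for the ribbon knot $m(6_1)$, whose maximal $\operatorname{tb}$ is $-3$. A disc missing the positive end has boundary with $\operatorname{tb}=+1$, which is impossible for the unknot.

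Unbalanced cobordisms exist: blow up $[0,1]\times S^3$ and tube a trivial cylinder to the exceptional sphere. We obtain no bound on the number of stabilizations.

### Method

We first make the surface, or the isotopy, totally real (§5). A neighbourhood of the surface then looks like a neighbourhood of the graph of a 1-form in a cotangent bundle. We put this form in a normal form (§3) and approximate it by the differential of an explicit multivalued function (§4).

The route through totally real surfaces and zigzags of both signs is Dimitroglou Rizell's [DR]. Graphical position followed by zigzag approximation is also the scheme of Murphy [Mu]. The wiggling in §3 is in the spirit of holonomic approximation [EM], and the monotonicity used in §4 reflects the one-way area moves of [Li]. The new ingredients are the normal form, which handles topology and exactness, a formula that works in families, and the removal of the formal obstruction to isotopy by stabilization.

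## 2. Preliminaries

We parametrize an isotopy of cobordisms by embeddings $f_s\colon M\to\widehat X$, $s\in[0,1]$. A single cobordism is a constant isotopy. The surface $M$ has ends
$$T^{\delta}=(-\infty,\delta]\times\partial_-M\ \sqcup\ [-\delta,\infty)\times\partial_+M .$$
Taking $\delta$ small, we assume that $f_s^{-1}(E^{2\delta})=T^{2\delta}$ and that $f_s(t,x)=(t,k_s(x))$ there.

A function or form $\eta$ on $M$ is *homogeneous* if $\mathcal L_{\partial_t}\eta=\eta$ on $T^\delta$. We measure covectors with a metric equal to $e^{2t}(dt^2+dx^2)$ on $T^{2\delta}$. The norm of a homogeneous 1-form is then independent of $t$ on $T^\delta$, and hence bounded. We measure $C^0$-smallness in $\widehat X$ with a metric that is translation invariant on the ends.

Let $\pi\colon T^*M\to M$ be the projection. For a vector field $W$ on $M$, let $Z_W$ be its cotangent lift plus the fibrewise radial field. This is a Liouville field for $d\lambda_{\rm can}$, equal to $W$ on the zero section. Over the ends, $Z_{\partial_t}$ preserves the norm.

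Fix a compatible almost complex structure $J$ on $\widehat X$ that is cylindrical on the ends, so that $J\partial_t$ is the Reeb field $R$. A surface $\Sigma$ is *totally real* if $T\Sigma\cap JT\Sigma=0$.

### Neighbourhoods

A *primitive* for $f_s$ is a 1-form $\beta_s$ with $d\beta_s=f_s^*\omega$ and $\beta_s=f_s^*\lambda_\infty$ on $T^{2\delta}$. On $T^{2\delta}$ it has the form $e^tg_s(x)\,dx$.

**Lemma 1.** *Let $f_s$ be totally real, with a smooth family of primitives $\beta_s$. For some $\varepsilon_0>0$ there is a smooth family of embeddings $\Theta_s\colon\{|p|<\varepsilon_0\}\subset T^*M\to\widehat X$ extending $f_s$ such that*
$$\Theta_s^*\omega=d(\lambda_{\rm can}+\pi^*\beta_s),$$
*and $\Theta_s$ carries $Z_{\partial_t}$ to $\partial_t$ over $T^\delta$.*

*Proof.* The map $df_s$ extends to a complex isomorphism $TM\otimes\mathbb C\to f_s^*T\widehat X$. Let $UP$ be its polar decomposition, with $U$ unitary and $P$ positive Hermitian, for the metrics induced by $\omega$ and $J$. The plane field $\mathcal N=U(iTM)$ is Lagrangian. It is transverse to the surface: if $Pv=iw$ with $v,w$ real, then $\langle Pv,v\rangle$ is purely imaginary, so $v=0$.

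Define an isomorphism $j\colon T^*M\to\mathcal N$ by $\omega(j(p),df_s v)=p(v)$, and consider $p\mapsto\exp j(p)$ for the translation invariant metric. Along the zero section, the pullback of $\omega$ is
$$\big((v,p),(v',p')\big)\mapsto p(v')-p'(v)+d\beta_s(v,v'),$$
which agrees with $d(\lambda_{\rm can}+\pi^*\beta_s)$. Moser's argument, with the fibrewise radial homotopy operator, corrects this map to $\Theta_s$. Every step is smooth in $s$ and equivariant over the ends, so $\varepsilon_0$ can be chosen uniformly. ∎

### Stabilization

A *flow box* for a Lagrangian cobordism $L$ is an embedding $\Phi\colon\mathbb R_\tau\times B\to\widehat X$, with $(B,\alpha)$ a contractible contact 3-manifold, such that:

* $\Phi^*\omega=d(e^\tau\alpha)$, and $\Phi^{-1}(L)=\mathbb R\times\ell$ for a Legendrian arc $\ell$;
* the $\tau$-lines run from the negative end to the positive end, and $\Phi_*\partial_\tau=\partial_t$ in some $E^{\delta'}$.

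Replacing $\ell$ by a Legendrian arc that agrees with it outside a compact set gives a new Lagrangian cobordism. This preserves exactness. Indeed, $\Phi^*\lambda=e^\tau\alpha+dH$ with $H$ constant at each end of the box, and $H$ is a primitive of $\lambda$ on both surfaces.

*Stabilization along* $\gamma=\Phi(\mathbb R\times\{q\})$, for $q\in\ell$, is the case in which a small zigzag of either sign is added at $q$.

Every properly embedded arc $\gamma\subset L$ from the negative to the positive end, vertical on the ends, lies in a flow box. To see this, apply Lemma 1 with $\beta=0$. Choose $W$ positively tangent to $\gamma$ and equal to $\partial_t$ on the ends. Then flow a small ball in $Y_-$ along $\Theta_*Z_W$.

This construction works in families of pairs $(L,\gamma)$. The germs along $\gamma$ of Liouville fields that are tangent to $L$, positively tangent to $\gamma$ and standard on the ends form a convex set. Zigzags can be shrunk by Legendrian isotopy. So, up to Lagrangian isotopy (exact in the exact case), a stabilization depends only on the sign and the isotopy class of the pair $(L,\gamma)$; compare [EL, Lemma 2.3].

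We identify the stabilized surface with $L$ by undoing the zigzag smoothly in $B$.

### Saddle fields

Suppose $M$ is spanning. It then has a proper Morse function with only saddles, equal to $t$ plus a constant on each end. A *saddle field* is a gradient-like field $V_0$ for such a function that equals $\partial_t$ on $T^{2\delta}$, is linear in Morse charts, and has no saddle connections. A trajectory is *regular* if it runs from the negative to the positive end.

Let $\Gamma$ be the union of the saddles, their separatrices, and one regular trajectory from each circle of $\partial_-M$. Mark a point outside $T^{2\delta}$ on each of these regular trajectories. We use the following standard facts.

* Each component of $\Gamma$ consists of a *centre* (a saddle or a marked point) and four or two *rays*.
* $M\setminus\Gamma$ is a finite union of open bands of regular trajectories. At an edge of a band, the trajectories converge to a union of two rays with a common centre.
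* The parts of the trajectories outside the ends have uniformly bounded length.
* Cutting $M$ along one trajectory from each band leaves contractible pieces, one around each component of $\Gamma$.

## 3. A normal form for 1-forms

A *strip* for a vector field $V$ is a properly embedded $\mathbb R_\tau\times[0,1]_u\subset M$ on which $V=\partial_\tau$ and whose trajectories are all regular.

**Lemma 2.** *Let $V_0$ be a saddle field and $\varepsilon>0$. Let $\beta_s$ be a smooth family of 1-forms equal to $e^tg_s(x)dx$ on $T^{2\delta}$. There exist*

* *a field $V$, equal to $\partial_t$ on $T^\delta$, obtained from $V_0$ by a compactly supported isotopy of $M$,*
* *finitely many disjoint strips for $V$,*
* *smooth families of homogeneous functions $G_s$ and homogeneous forms $\mu_s=b_s(\tau,u)\,du$, where $\mu_s$ vanishes off the strips and for $u$ near $0$ and $1$,*

*such that $|\beta_s-dG_s-\mu_s|<\varepsilon$. If $\beta_0=\beta_1=0$, then $G_s$ and $\mu_s$ can be taken to vanish for $s=0,1$.*

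*Proof.* It suffices to treat finitely many forms $\beta_{s_i}$ with a common $V$ and common strips. The estimate is convex, so a fine partition of unity in $s$ then gives the family. For a zero form we take $G=0$ and $\mu=0$.

We describe the construction for one form $\beta$. After an arbitrarily $C^0$-small change, $\beta$ is closed near each centre of $\Gamma$.

*Step 1: making trajectories long.* In each annulus of $T^{2\delta}\setminus T^\delta$, choose a bump function $0\le\psi(t)\le1$, not identically zero, with support in the interior. Set
$$\varphi(t)=\psi(t)\sin nt,\qquad V=\partial_t+\varphi'(t)\,\partial_x .$$
Elsewhere put $V=V_0$. The trajectories in the annuli are $x=x_0+\varphi(t)$, so trajectories are unchanged outside the annuli. From now on $\Gamma$ refers to $V$.

Integration by parts shows that the integral of $\beta$ along a trajectory across an annulus is
$$-\int e^t\Big(\int_{x_0}^{x_0+\varphi(t)}g\Big)dt .$$
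Hence there is a constant $C$, **independent of $n$**, that bounds $|\int\beta|$ over every regular trajectory and every ray.

On the negative annuli, respectively the positive annuli, define
$$\theta_\mp=\frac{\varphi'(t)\,dx}{\int\varphi'^2\,dt},$$
and extend by zero. These forms have integral $1$ along each trajectory crossing their annuli, and $|\theta_\pm|=O(1/n)$. Fix $n$ so large that $(5C+1)\max|\theta_\pm|<\varepsilon/2$. We extend functions on $\partial_\pm M$ to the annuli so that they are constant along $V$.

*Step 2: removing the form near $\Gamma$.* Each ray crosses exactly one annulus, and distinct rays end at distinct points of $\partial_\pm M$. So there are smooth functions $a_\pm$ on $\partial_\pm M$, with $|a_\pm|\le C$, such that
$$\beta'=\beta-a_-\theta_--a_+\theta_+$$
has integral zero on every ray.

There is a homogeneous function $H$ near $\Gamma$ with $dH=\beta'$ at every point of $\Gamma$ and $H=0$ on $\Gamma\cap T^\delta$. Near a centre, take the primitive of $\beta'$ that vanishes at the centre. Along a ray, use tubular coordinates $(r,w)$ with $r=0$ at the centre, equal to $(t,x)$ up to signs and constants on $T^\delta$. There take
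$$\int_0^r\beta'(\partial_r)(r',0)\,dr'+w\,\beta'(\partial_w)(r,0).$$
The two definitions have the same 1-jet along the ray, so they can be patched.

Let $\rho$ be a cutoff function that equals $1$ near $\Gamma$, is supported in a thin neighbourhood of $\Gamma$, and is independent of $t$ on $T^\delta$. Then
$$\beta'=\rho(\beta'-dH)+d(\rho H)+\nu,\qquad \nu=(1-\rho)\beta'-H\,d\rho. \tag{2}$$
The form $\nu$ is homogeneous, vanishes near $\Gamma$, and satisfies $\nu(\partial_t)=0$ on $T^\delta$.

Take the neighbourhood so thin that two conditions hold. First, $|\rho(\beta'-dH)|<\varepsilon/4$. Second, the first two terms on the right of (2) have total integral at most $1$ in absolute value over the part of any regular trajectory outside $T^\delta$. This is possible because these parts have bounded length ($n$ is now fixed) and $H$ vanishes on $\Gamma\cap T^\delta$.

*Step 3: integrating along trajectories.* The support of $\nu$ lies in the interiors of finitely many strips, one in each band. For $x\in\partial_-M$ let $A(x)$ be the integral of $\nu$ over the trajectory starting at $x$. This is a smooth function supported in the strips. By (2), $|A|\le3C+1$.

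The form $\nu-A\theta_-$ has integral zero on every trajectory. So
$$H'(\tau,u)=\int_{-\infty}^\tau(\nu-A\theta_-)(V)\,d\tau'$$
vanishes on $T^\delta$ and near the edges of the strips. Extend it by zero. The homogeneous form $\mu=\nu-A\theta_--dH'$ annihilates $V$, so $\mu=b\,du$. With $G=\rho H+H'$ we obtain
$$\beta-dG-\mu=(a_-+A)\theta_-+a_+\theta_++\rho(\beta'-dH),$$
which has norm less than $3\varepsilon/4$. For finitely many forms, use the largest $C$ and strips containing all the supports. ∎

## 4. Lagrangian approximation in families

We first construct a Legendrian step function with small slope.

**Lemma 3.** *For each $\eta>0$ there are smooth functions $v,y,z$ on $[0,1]$ with the following properties, where $I=(\frac14,\frac34)$.*

1. *$z'=yv'$ and $|y|\le\eta$.*
2. *Outside $I$ we have $v(r)=r$ and $y=0$. Also $v(I)\subset(0,1)$.*
3. *$z=0$ to the left of $I$, $z=1$ to the right of $I$, and $z$ is strictly increasing on $I$.*
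4. *For each $\sigma\in[0,1]$, the curve $\ell_\sigma(r)=\big((1-\sigma)v+\sigma r,\ (1-\sigma)y,\ z\big)$ is an embedding.*

*Proof.* Choose $v$ as in (2), with nondegenerate critical points and with total variation greater than $2/\eta$ on $I$. Choose a smooth $a_0\ge0$, positive exactly on $I$, with $a_0|v'|\le1$. Require equality outside small neighbourhoods in $I$ of $\partial I$ and of the critical points. Then $\int a_0v'^2\ge1/\eta$. Put
$$a=\frac{a_0}{\int a_0v'^2},\qquad y=av',\qquad z(r)=\int_0^r av'^2 .$$
Properties 1–3 follow. Properties 2 and 3 make $\ell_\sigma$ injective. It is an immersion outside $I$ and wherever $z'\neq0$. The remaining points are the critical points of $v$. There the first coordinate has derivative $\sigma$ and the second has derivative $(1-\sigma)av''$, and these do not both vanish. ∎

**Proposition 4.** *Let $f_s$ be an isotopy of balanced, spanning, totally real cobordisms, and let $V_0$ be a saddle field on $M$. There is a smooth family of Lagrangian cobordisms $L'_s$, each obtained from $f_s(M)$ by an arbitrarily $C^0$-small isotopy. Moreover:*

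* *(a) If $X$ is exact, the $L'_s$ can be taken exact.*
* *(b) If $f_0$ and $f_1$ are Lagrangian, then for $i=0,1$ we can take $L'_i$ Lagrangian isotopic to a stabilization of $f_i(M)$ along arcs isotopic to regular trajectories of $V_0$.*
* *(c) If $X$, $f_0$ and $f_1$ are exact, then (a) and (b) hold together and the isotopies in (b) are exact.*

*Proof.* *Step 1: primitives.* In case (a) put $\beta_s=f_s^*\lambda$ and $c_s=0$. In case (c) let $c_0,c_1$ be primitives of $f_0^*\lambda,f_1^*\lambda$ that are constant on each of the two ends. Put $c_s=(1-s)c_0+sc_1$ and $\beta_s=f_s^*\lambda-dc_s$.

In the remaining cases, choose a 1-form $\tilde\lambda$ on $\widehat X$ equal to $\lambda_\infty$ near $E^{2\delta}$. The form $f_s^*(\omega-d\tilde\lambda)$ has compact support in $M\setminus T^{2\delta}$. Its class in $H^2_c$ vanishes on the orientable components because they are balanced. On the other components $H^2_c(\,\cdot\,;\mathbb R)=0$. Adding a smooth family of compactly supported primitives to $f_s^*\tilde\lambda$ gives $\beta_s$. In case (b), subtract the closed form $(1-s)\beta_0+s\beta_1$, which vanishes on the ends.

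Thus $\beta_0=\beta_1=0$ in cases (b) and (c). Apply Lemma 1. Fix a small $\varepsilon<\varepsilon_0/2$, and apply Lemma 2.

*Step 2: the formula.* We drop $s$ from the notation; all constants are chosen independently of it. By homogeneity there are $\kappa,C_0>0$ such that, on the strips,
$$|b|,\ |\partial_\tau b|\le\tfrac12\kappa e^\tau,\qquad |e^\tau d\tau|,\ |e^\tau du|\le C_0 .$$
Choose a large integer $N$ and a small $\eta>0$ with
$$3\kappa C_0(1/N+\eta)<\varepsilon. \tag{3}$$
Take $v,y,z$ from Lemma 3. In each strip, for $1\le j\le N$, set
$$F_j(\tau,u)=\int_{(j-1)/N}^u b(\tau,u')\,du',\qquad D_j(\tau)=F_j(\tau,j/N),\qquad K(\tau)=\frac{\kappa e^\tau}{N}.$$
Divide the interval $[(j-1)/N,\,j/N]$ into halves, and put
$$(F,D)=\begin{cases}(F_j,\ -D_j-K)&\text{on the first half},\\ (F_j-D_j-K,\ K)&\text{on the second half}.\end{cases}$$
We have $|D_j|,|D_j'|\le K/2$ and $K'=K$. Hence **$D$ and $D'$ vanish nowhere**. Also $|D|$, $|D'|$ and $|\partial_\tau F|$ are at most $3K/2$.

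Define $\iota_0\colon M\to T^*M$ to be the zero section off the strips. On a half-interval with left endpoint $u_*$, it sends the point $(\tau,\,u_*+r/(2N))$ to the covector
$$dF+z(r)D'(\tau)\,d\tau+2N\,y(r)D(\tau)\,du\qquad\text{at }\Big(\tau,\ u_*+\frac{v(r)}{2N}\Big). \tag{4}$$
Near $r=0$ this is the graph of $dF$, and near $r=1$ it is the graph of $d(F+D)$. These functions match across adjacent halves, because $F_j-D_j=F_{j+1}$. They vanish near $u=0$ and $u=1$. So $\iota_0$ is smooth. Likewise $F+zD$, with $F$ evaluated at the base point in (4), extends by zero to a smooth function $h_0$ on $M$. Since $z'=yv'$,
$$\iota_0^*\lambda_{\rm can}=dh_0 .$$

Let $\iota$ be $\iota_0$ followed by fibrewise translation by $dG-\beta$. Then
$$\iota^*(\lambda_{\rm can}+\pi^*\beta)=d(h_0+G\circ\pi\circ\iota). \tag{5}$$
Since $\partial_uF=b$, the covector (4) differs from $\mu$ by
$$(\partial_\tau F+zD')\,d\tau+2NyD\,du .$$
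This has norm less than $\varepsilon$ by (3). So $\iota$ takes values in $\{|p|<2\varepsilon\}$, and $\Theta\circ\iota$ is defined. By (5) and Lemma 1, it pulls $\omega$ back to zero. Put $L'_s=\Theta_s(\iota_s(M))$.

*Step 3: embeddedness and isotopy class.* Different half-intervals have images over regions of $M$ with disjoint interiors. Over one of them, subtract $dF$ and divide the two fibre coordinates by $D'(\tau)$ and $2ND(\tau)$. After rescaling $u$, this diffeomorphism turns (4) into $(\tau,r)\mapsto(\tau,\ell_0(r))$. Hence $\iota$ is an embedding.

Replacing $\ell_0$ by $\ell_\sigma$ gives embeddings that satisfy the same estimate. For $\sigma=1$ we get the graph of a 1-form, which we then scale to zero. This isotopy stays in $\{|p|<2\varepsilon\}$ and changes $u$ by at most $1/N$, so it is $C^0$-small.

For $N$ large, all these maps carry $\partial_t$ to $Z_{\partial_t}$ on $T^{\delta/2}$, because the functions and forms involved are homogeneous there. So for $\varepsilon$ small, their images under $\Theta$ are cylinders in $E^{\delta/4}$. This proves the main assertion.

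*Step 4: exactness.* In cases (a) and (c), Lemma 1 gives
$$\Theta^*\lambda=\lambda_{\rm can}+\pi^*\beta+d(c\circ\pi+\phi),$$
where $\phi$ vanishes on the zero section. Over $T^\delta$ the function $Z_{\partial_t}\phi-\phi$ is locally constant and vanishes on the zero section, so it is zero. By (5),
$$(\Theta\circ\iota)^*\lambda=d(c\circ\pi\circ\iota+h),\qquad h=h_0+G\circ\pi\circ\iota+\phi\circ\iota .$$
On $T^{\delta/2}$ we have $\partial_th=h$. We also have $\partial_th=\lambda(\partial_t)=0$ there. So $h=0$ on $T^{\delta/2}$, and the primitive is constant on each of the two ends.

*Step 5: the endpoints in (b) and (c).* For $s=i\in\{0,1\}$ we have $\beta=0$, $G=0$ and $b=0$. Over a strip, use the coordinates
$$(\tau,u,q,\zeta)\longmapsto e^\tau(\zeta\,d\tau+q\,du).$$
In them, $d\lambda_{\rm can}=d\big(e^\tau(q\,du-d\zeta)\big)$ and $Z_V=\partial_\tau$. So $\Theta_i$ restricts to a flow box for $f_i(M)$ with
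$$B=\{0<u<1,\ C_0(|q|+|\zeta|)<\varepsilon\}\subset J^1(0,1).$$
In this box $L'_i$ is the cylinder over a Legendrian arc $\ell'$. Its front is $\zeta=-\frac\kappa Nz$ over each first half, and $\zeta=-\frac\kappa N\,(z(1)-z)$ over each second half.

Deform $v$ through Morse functions satisfying Lemma 3(2), until its critical points come in close pairs with close critical values. Keep $a$ fixed, and recompute $y=av'$ and $z=\int av'^2$. The fronts still close up. They have no crossings, since $z$ is strictly increasing on $I$. The final front is a graph with small disjoint zigzags.

So $\ell'$ is Legendrian isotopic, with compact support in $J^1(0,1)$, to an iterated stabilization of the zero section. Scaling $(q,\zeta)$ towards zero moves this isotopy into $B$. Taking cylinders gives a Lagrangian isotopy from $L'_i$ to a stabilization of $f_i(M)$ along trajectories of $V$. It is exact in case (c), by §2. ∎

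## 5. Making surfaces and isotopies totally real

We consider two conditions on embeddings: a link in $Y_\pm$ is nowhere tangent to $R$, or a surface in $\widehat X$ is totally real. The cylinder over a link satisfies the second exactly when the link satisfies the first.

A *formal structure* on an embedding $f$ is a homotopy of injective bundle maps over $f$, from $df$ to one whose image satisfies the condition. It is *genuine* where the homotopy is constant.

Both conditions are open and ample: the forbidden values of the last vector of a frame form a linear subspace of codimension two. So Gromov's h-principle for directed embeddings applies, in the following form.

**Theorem (Gromov [Gr, §2.4.5]; see [EM, §19.4], [CE, Chapter 7]).** *Consider a family of embeddings of a compact manifold with formal structures, parametrized by a point or by $[0,1]$. Suppose it is genuine near a closed subset of the domain and, in the second case, for $s=0,1$. Then it is homotopic through such families, relative to these sets, to a genuine family. The underlying isotopy can be taken $C^0$-small.*

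Formal structures on $f\colon M\to\widehat X$ are the sections of a fibration over $M$. Its fibre $\mathcal F$ is the homotopy fibre of the inclusion of $GL_2(\mathbb C)$ into the space of real 2-frames in $\mathbb C^2$.

Both of these spaces fibre over $\mathbb C^2\setminus0$ by taking the first vector. Fixing that vector shows that $\mathcal F$ is weakly equivalent to the homotopy fibre of
$$\mathbb R^3\setminus(\text{a line})\hookrightarrow\mathbb R^3\setminus0 .$$
This map is null-homotopic. Hence $\mathcal F\simeq S^1\times\Omega S^2$ is connected, and $\pi_1\mathcal F\cong\mathbb Z^2$. On the ends, with first vector $\partial_t$, this equivalence is the passage from a formal structure on a link to one on its cylinder.

**Lemma 5.** *Every spanning cobordism is isotopic to a totally real one by a $C^0$-small isotopy. If $f_s$ is an isotopy between totally real cobordisms, and their genuine structures extend to a family of formal structures on $f_s$, then $f_0$ and $f_1$ are isotopic through totally real cobordisms.*

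*Proof.* A spanning surface is homotopy equivalent to a graph, and $\mathcal F$ is connected. So a formal structure exists in the first case too, and we treat the two cases together. In the second case everything is done relative to $s=0,1$.

By the equivalence above, we may assume that on the ends the formal structure is the cylinder over one on $k_s$. Gromov's theorem for links gives a homotopy $k_{s,\sigma}$ of links with formal structures, ending at genuine ones.

On the ends replace $f_s$ by $(t,x)\mapsto(t,k_{s,\sigma\rho(t)}(x))$, where $\rho=1$ near $T^\delta$ and $\rho=0$ near $\partial T^{2\delta}$. This is a $C^0$-small isotopy of cobordisms. Homotopy lifting extends the formal structures along it. At $\sigma=1$ they are genuine near $T^\delta$. Now apply Gromov's theorem to the compact part of the surface, relative to $T^\delta$. ∎

**Lemma 6.** *Let $f_s$ be a smooth isotopy between spanning Lagrangian cobordisms, and let $V_0$ be a saddle field. After $f_0$ and $f_1$ are stabilized along suitable regular trajectories of $V_0$, their genuine structures extend to a family of formal structures.*

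*Proof.* Use the isotopy to regard the two genuine structures as sections of one fibration over $M$. The surface $M$ is homotopy equivalent to a graph, and $\mathcal F$ is connected with abelian fundamental group. So the sections are homotopic if and only if their difference class
$$d\in H^1(M;\Pi)$$
vanishes. Here $\Pi$ is the local system of the groups $\pi_1\mathcal F$.

Take a Legendrian arc in a Darboux ball, add a zigzag of sign $\pm$, and undo it smoothly. This produces a formal structure on the original arc that is genuine near its endpoints, and hence a class $e_\pm\in\pi_1\mathcal F$. We claim that $e_+$ and $e_-$ generate this group.

In the exact sequence
$$0\to\pi_2(S^2)\to\pi_1\mathcal F\xrightarrow{\ \rm rot\ }\pi_1(S^1)\to0,$$
the second map is the change in rotation number. So $\operatorname{rot}(e_\pm)=\pm1$.

There is another homomorphism $\operatorname{tw}\colon\pi_1\mathcal F\to\mathbb Z$. The field $R$ is transverse to the final vector of a formal structure. Transport it back along the homotopy to get a framing of the arc, and compare this with the contact framing. A zigzag lowers $\operatorname{tb}$ by one, so $\operatorname{tw}(e_\pm)=-1$. On a generator of $\pi_2(S^2)$, the value of $\operatorname{tw}$ is, up to sign, the Euler number $2$ of $TS^2$. Thus $e_++e_-$ generates $\pi_2(S^2)$, and the claim follows.

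Stabilization along $\gamma$ changes the section only in a band around $\gamma$. Its difference class is therefore the class dual to $\gamma$, with a coefficient in $\Pi|_\gamma$. The coefficient can be read on a transversal in the negative end, where it is $e_\pm$.

Choose one trajectory $\gamma_j$ in each band of $M\setminus\Gamma$. The complement of these arcs has contractible components. By the exact sequence of the pair, the classes dual to the $\gamma_j$ with coefficients $e_\pm$ generate $H^1(M;\Pi)$.

Write $d$ as an integer combination of these generators. Stabilizing $f_1$ along a parallel copy of $\gamma_j$ changes $d$ by the corresponding generator. Stabilizing $f_0$ changes it by the negative of that generator. So finitely many stabilizations make $d=0$. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** Necessity was noted in §1. If $\Sigma$ is balanced, Lemma 5 makes it totally real. Proposition 4 then gives a Lagrangian cobordism $L$, exact if $X$ is exact. Both isotopies are $C^0$-small.

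Suppose that the ends of $\Sigma$ are Legendrian links $\Lambda_\pm$. Fix small disjoint tubular neighbourhoods of their components. Each boundary knot of $L$ is smoothly isotopic, within one of these neighbourhoods, to its core.

In any contact 3-manifold, smoothly isotopic oriented Legendrian knots have Legendrian isotopic stabilizations [DG, Theorem 1]. Apply this within each neighbourhood. Perform the required stabilizations of each boundary knot by stabilizing $L$, in thin flow boxes, along arcs from that knot to the opposite end. The additional zigzags at the opposite end do no harm, since stabilizations commute. The ends are now Legendrian isotopic to stabilizations of $\Lambda_\pm$. ∎

**Proof of Theorem B.** Parametrize the smooth isotopy, and choose any saddle field $V_0$. By Lemmas 6 and 5, suitable stabilizations of $L_0$ and $L_1$ are isotopic through totally real cobordisms. These cobordisms are balanced, since they are isotopic to $L_0$. Proposition 4(b) gives a Lagrangian isotopy between further stabilizations. In the exact case, stabilization preserves exactness, and we use Proposition 4(c). ∎

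The proof shows in addition that **all the stabilizations can be made along arcs isotopic to regular trajectories of a prescribed saddle field**.

**Proof of Corollary C.** Theorem A gives an exact Lagrangian cobordism from $S_+^aS_-^b\Lambda_-$ to $S_+^{a'}S_-^{b'}\Lambda_+$, for some $a,b,a',b'$. Its ends also satisfy (1), by [Ch]. Hence $a+b=a'+b'$ and $a-b=a'-b'$, so $(a,b)=(a',b')$. Further stabilization gives all larger pairs. ∎

**Proof of Corollary D.** Decomposable cobordisms are smoothly ribbon, and stabilization preserves the smooth isotopy class. This gives one direction.

For the other, recall from [EHK] that a decomposable cobordism is a concatenation of two kinds of pieces.

* A trace of a Legendrian isotopy. We take it in the form $\Psi(\mathbb R\times\Lambda)$, where $\Psi$ is generated by the lifted contact Hamiltonian, cut off at the negative end.
* A birth or a pinch. It is a cylinder outside $\mathbb R\times B$ for a ball $B$.

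Call an arc *vertical* if it has the form $\Psi(\mathbb R\times\{q\})$ in pieces of the first kind, and $\mathbb R\times\{q\}$ with $q\notin\overline B$ in pieces of the second kind.

Stabilizing along a vertical arc gives a decomposable cobordism. A trace becomes $\Psi(\mathbb R\times S_\pm\Lambda)$, and a birth or pinch is unchanged in $\mathbb R\times B$.

We may also insert traces of contact isotopies that slide an intermediate link along itself. Their Hamiltonians vanish on the link, so the inserted surfaces are trivial cylinders. Thus an arc made of vertical pieces joined by slides is isotopic to a vertical arc.

Now let $L$ be smoothly ribbon. Put the births first. The bands can be attached in any order [EL, §3]. Since $L$ is spanning, we can begin with bands that join the newborn unknots, one at a time, to components coming from the negative end.

The proof of [EL, Theorem 1.2] realizes the births and bands one by one in such an order. It gives a decomposable cobordism $L_a\cup L_b$, smoothly isotopic to $L$. The lower part $L_a$ is a union of annuli, and the upper part $L_b$ contains no births.

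Choose a saddle field that is a product field on $L_a$ and on each trace piece of $L_b$. In each pinch piece of $L_b$, let it be vertical outside $\mathbb R\times B$ and have one saddle inside. Small slides between the pieces remove any saddle connections.

In a pinch piece, the part of the surface in $\mathbb R\times B$ is a disc with four vertical sides. Each regular trajectory in this disc is parallel to one of those sides. Each annulus of $L_a$ contains a vertical arc, found by moving upward and sliding to avoid the balls. All spanning arcs of an annulus are isotopic when their endpoints may move.

So every regular trajectory is isotopic to a vertical arc. This remains true after vertical stabilizations, which preserve the decomposition into pieces.

Apply Theorem B to $L$ and $L_a\cup L_b$, with this saddle field. Some stabilization of $L$ is then exact Lagrangian isotopic to an iterated vertical stabilization of $L_a\cup L_b$, which is decomposable. ∎
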